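# Short proofs for the price of connectivity, and the exact egalitarian price of every tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bei, Lam, Lu and Suksompong determined the egalitarian price of connectivity for two agents on graphs of connectivity 1 or 2, for three agents on trees, and for any number of agents on stars, paths and cycles. We give short, self-contained proofs of all these results. The two-agent theorem follows by considering one maximal set. The others follow from one greedy pass through a tree. That pass also proves a new theorem: for every tree and every number $n$ of agents, the price equals the largest number of components left by deleting $n-1$ vertices.

## 1. Introduction

Let $G=(V,E)$ be a connected graph whose $m$ vertices are items. There are $n$ agents, with $2\le n\le m$. Agent $i$ has a nonnegative additive utility $u_i$ with $u_i(V)=1$.

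An *allocation* is a partition $(V_1,\dots,V_n)$ of $V$. It is *connected* if every $V_i$ induces a connected subgraph, where the empty set counts as connected. Its *egalitarian welfare* is $\min_i u_i(V_i)$. The *egalitarian price of connectivity* is

$$
\operatorname{PoC}(G,n)=\sup_{u_1,\dots,u_n}\frac{\text{best egalitarian welfare of an allocation}}{\text{best egalitarian welfare of a connected allocation}},
$$

with $0/0=1$.

Write $\delta_k(G)$ for the largest number of components left by deleting exactly $k$ vertices. The *block tree* of $G$ has the blocks (including bridges) and the cut vertices as its nodes, and each cut vertex is adjacent to the blocks containing it.

**Theorem A (two agents).** If $G$ has vertex connectivity 1, then

$$
\operatorname{PoC}(G,2)=\begin{cases}2&\text{if the block tree of $G$ is a path},\\ \max\{\delta_1(G),3\}&\text{otherwise.}\end{cases}
$$

If a smallest disconnecting set of $G$ has two vertices, then $\operatorname{PoC}(G,2)=2$.

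**Theorem B (trees).** For every tree $T$ and every $2\le n\le m$,

$$\operatorname{PoC}(T,n)=\delta_{n-1}(T).$$

**Corollary C.** The price is $m-n+1$ for a star and $\min\{n,\,m-n+1\}$ for a path. For a cycle it is $\min\{n-1,\,m-n+1\}$ if $m<n^2$, and $n$ if $m\ge n^2$.

### Previous results

Bei, Lam, Lu and Suksompong [1] proved Theorem A (their Theorems 3.7 and 3.8), Theorem B for $n\le 3$ (Theorems 3.8 and 3.9), and Corollary C (Theorems 3.12–3.14). Numbering refers to the full arXiv version. I know of no other proofs, and of no formula for general trees when $n\ge4$. The later work [2] on these welfare measures concerns computational complexity.

No single result in [1] is labelled the main theorem. I take its core to be Theorems 3.8 and 3.9, which have the most involved proofs. For completeness, the appendix proves every remaining entry of its two summary tables.

### What is new

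* **A simpler proof of Theorem A.** The proof in [1] analyses a spanning-tree algorithm with three loops, edge exchanges and a re-rooting step. It also imports two theorems on bipolar orderings. Here each upper bound is a short extremal argument, with no algorithm or ordering theorem.
* **A simpler proof of the three-agent theorem.** The proof in [1] expresses $\delta_2$ through the two largest degrees. It runs one of two algorithms, according to whether the corresponding vertices are adjacent, and then reduces to the two-agent theorem. Here there is one greedy rule and one count, independent of Theorem A.
* **Theorem B for all $n\ge4$.** The same proof gives this at no extra cost.

Beyond elementary graph theory, including the block tree, no outside result is used.

### Borrowed ideas

The reduction in Lemma 1, the lower-bound instances, the passage from paths to cycles, and the idea of merging two low-value pieces come from [1]. Cutting a tree greedily from the leaves is classical [5], and was used for fair division in [3] and [1]. The new ingredient is to charge an unserved agent's weight to the components left by deleting all the cutting points at once. Growing a connected set with connected complement is familiar from balanced partitioning [4] and $st$-numberings [6].

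## 2. The setup

A *$\gamma$-weighting*, for $\gamma>0$, consists of nonnegative additive weights $w_1,\dots,w_n$ on $V$ such that

* $w_i(V)=\gamma$ for every $i$, and
* each vertex has positive weight for at most one agent, called its *owner*.

A *solution* is a family of disjoint connected sets $B_1,\dots,B_n$ with $w_i(B_i)\ge1$ for every $i$.

**Lemma 1.**

(a) If every $\gamma$-weighting has a solution, then $\operatorname{PoC}(G,n)\le\gamma$.

(b) $\delta_{n-1}(G)\le \operatorname{PoC}(G,n)\le m-n+1$.

*Proof.* (a) Let $(V_1,\dots,V_n)$ be an optimal allocation. We may assume its welfare is positive. Then

$$w_i(X)=\gamma\,\frac{u_i(X\cap V_i)}{u_i(V_i)}$$

is a $\gamma$-weighting, and a solution satisfies $u_i(B_i)\ge u_i(V_i)/\gamma$. Complete the solution to a connected allocation by repeatedly adding an unallocated vertex to an adjacent bundle.

(b) In an $(m-n+1)$-weighting, every agent owns a vertex, so none owns more than $m-n+1$. Each therefore owns a vertex of weight at least 1, and these singletons form a solution.

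For the lower bound, take a set $S$ of $n-1$ vertices whose deletion leaves $\delta=\delta_{n-1}(G)$ components. Let each of the first $n-1$ agents value a different vertex of $S$ at 1. Let the last agent value one vertex in each component at $1/\delta$. The optimum is 1. In a connected allocation of positive welfare, the last bundle avoids $S$, so it is worth at most $1/\delta$. ∎

## 3. Two agents

Call $X\subseteq V$ a *side* if both $X$ and $V\setminus X$ are connected. Given a weighting for two agents, call $X$ *light* if $w_1(X)<1$ and $w_2(X)<1$.

Suppose that a $\gamma$-weighting with $\gamma\ge2$ has no solution. Then two facts hold.

**(F1)** *For every side $X$, either $X$ or $V\setminus X$ is light.*

Indeed, suppose $w_1(X)\ge1$, the other case being symmetric. As there is no solution, $w_2(V\setminus X)<1$. Hence $w_2(X)>\gamma-1\ge1$, and so $w_1(V\setminus X)<1$ as well.

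**(F2)** *No set $V\setminus\{v\}$ is a union of at most $\gamma$ light sets.*

Indeed, it has weight $\gamma$ for an agent who does not own $v$.

**Lemma 2.** Every connected graph satisfies $\operatorname{PoC}(G,2)\le\max\{\delta_1(G),3\}$.

*Proof.* Let $\gamma=\max\{\delta_1(G),3\}$, and suppose a $\gamma$-weighting has no solution. Let $B$ be an inclusion-maximal light side, possibly empty. Since $B\ne V$, there is $v\notin B$ with $B\cup\{v\}$ connected. Since $G-B$ is connected, every component of $G-B-v$ is adjacent to $v$.

Let $C$ be any such component. Then $V\setminus C$ is a side strictly containing $B$, so it is not light. By (F1), $C$ is light.

If $C$ had a neighbour in $B$, then $B\cup C$ would be a side. It would not be light, by maximality. Nor would its complement, which has weight greater than $\gamma-2\ge1$ for both agents. This contradicts (F1).

Hence the components of $G-v$ are the sets $C$ and, if nonempty, $B$. All are light and there are at most $\gamma$ of them, contradicting (F2). ∎

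**Lemma 3.** Suppose there are vertices $s\ne t$ such that, for every vertex $v$, every component of $G-v$ contains $s$ or $t$. Then $\operatorname{PoC}(G,2)\le2$.

*Proof.* Suppose a 2-weighting has no solution. By hypothesis $\{s\}$ is a side, and it is light by (F1) and (F2). Let $B$ be maximal among light sides containing $s$ but not $t$. Among the vertices outside $B$ with a neighbour in $B$, choose $v$ farthest from $t$ in $G-B$.

Suppose a component of $G-B-v$ misses $t$. All its vertices are farther from $t$ in $G-B$ than $v$ is, so none has a neighbour in $B$. It is therefore a component of $G-v$ missing both $s$ and $t$, which is impossible.

Thus $R=V\setminus(B\cup\{v\})$ is either empty, or connected and contains $t$. By (F2), $R$ is not light, so it is nonempty and $t\in R$. By (F1), the side $B\cup\{v\}$ is light. This contradicts the maximality of $B$. ∎

**Proof of Theorem A.** *Upper bounds.* If $G$ has no cut vertex, Lemma 3 applies with any $s\ne t$. If $G$ has a cut vertex and its block tree is a path, Lemma 3 applies with $s$ and $t$ non-cut vertices in the two end blocks. Otherwise use Lemma 2.

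*Lower bound for connectivity 1.* Lemma 1(b) gives $\operatorname{PoC}(G,2)\ge\delta_1(G)\ge2$. It remains to obtain 3 when $\delta_1(G)=2$ and the block tree is not a path.

In that case every cut vertex lies in exactly two blocks, so some block contains three cut vertices $x_1,x_2,x_3$. Let $y_i$ be a neighbour of $x_i$ outside that block. Agent 1 values each $x_i$ at $1/3$, and agent 2 values each $y_i$ at $1/3$. The optimum is 1. A connected set containing two of the $y_i$ contains two of the $x_i$, so in a connected allocation some agent gets at most $1/3$.

*Lower bound for connectivity 2.* Let $\{x_1,x_2\}$ separate two other vertices $y_1$ and $y_2$. Agent 1 values each $x_i$ at $1/2$, and agent 2 values each $y_i$ at $1/2$. The optimum is 1. A connected set containing both $y_i$ contains some $x_i$, so in a connected allocation some agent gets at most $1/2$. ∎

## 4. Trees and any number of agents

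The next lemma also allows $n=1$.

**Lemma 4.** Let $T$ be a tree in which deleting at most $n-1$ vertices never leaves more than $\gamma$ components. Then every $\gamma$-weighting for $n$ agents has a solution.

*Proof.* Root $T$ anywhere, and visit the vertices with children before parents, using the following rule.

> At $v$, form the *pile* $P_v$, consisting of $v$ and the untaken piles of its children. If some agent who has no bundle yet gives $P_v$ weight at least 1, one such agent takes it. The owner of $v$ has priority.

The taken piles are connected and disjoint. Suppose some agent $j$ takes nothing. Then $S=\{v: P_v\text{ is taken}\}$ has at most $n-1$ elements, so $T-S$ has at most $\gamma$ components.

A component of $T-S$ with top vertex $r$ is exactly the untaken pile $P_r$, so its $w_j$-weight is less than 1. These components cover all of $j$'s vertices outside $S$.

Now let $v\in S$ be owned by $j$. Since $j$ had priority, $w_j(P_v)<1$. The agent who took $P_v$ has weight zero for $v$, so $P_v$ contains the untaken pile of some child of $v$. That pile is a component of $T-S$. Enlarge this component to $P_v$.

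Doing this for each such $v$ covers all of $j$'s vertices by at most $\gamma$ sets, each of $w_j$-weight less than 1. This contradicts $w_j(V)=\gamma$. ∎

**Proof of Theorem B.** Put $\delta=\delta_{n-1}(T)$. By Lemma 1(b), we need only prove the upper bound, and we may assume $\delta+1\le m-n+1$.

Suppose deleting a set $S$ of at most $n-1$ vertices left more than $\delta$ components. Choose $\delta+1$ vertices in distinct components, and enlarge $S$ to exactly $n-1$ vertices while avoiding them. They remain in distinct components, contradicting the definition of $\delta$. So Lemma 4 applies with $\gamma=\delta$. ∎

**Proof of Corollary C.** The value of $\delta_{n-1}$ is $m-n+1$ for a star, $\min\{n,m-n+1\}$ for a path, and $\min\{n-1,m-n+1\}$ for a cycle. Theorem B settles stars and paths.

For a cycle with $m<n^2$, Lemma 1 leaves only the task of solving every $(n-1)$-weighting. Some agent owns at most $n-1$ vertices, and so owns one of weight at least 1. Give it to her. What remains is a path with an $(n-1)$-weighting for $n-1$ agents, and Lemma 4 applies.

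For a cycle with $m\ge n^2$, a spanning path gives the upper bound $n$. For the lower bound, label $n^2$ consecutive vertices $1,\dots,n,1,\dots,n,\dots$, and let agent $i$ value each vertex labelled $i$ at $1/n$. The optimum is 1. A connected bundle worth more than $1/n$ to its holder contains at least $n+1$ labelled vertices, so not all $n$ agents can receive one. ∎

## Appendix. The remaining table entries of [1]

Nothing above depends on this appendix. Its results and underlying ideas are from [1], in condensed form. I do not treat the lower-order and small-$m$ refinements of the $n$-agent utilitarian bounds, which are not in the summary tables.

Below, $K_{a,b}$ has classes $A$ and $B$ of sizes $2\le a\le b$. The graph $H$ is $K_m$ minus a nonempty matching, with $m\ge4$, and $L_5$ is $K_5$ minus two disjoint edges. The omitted cases $a=1$ and $m=3$ are trees. The only disconnected vertex sets in $H$ are the *missing pairs*, that is, the ends of a removed edge.

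### A.1. Egalitarian welfare on dense graphs, two agents

**The price of $K_{a,b}$ is $a/(a-1)$.** Take an optimal allocation of positive welfare. For each class held entirely by one agent, move her least valuable vertex in that class to the other agent. Both bundles now meet both classes, so they are connected. Each agent has lost at most a $1/a$ fraction of her utility.

For tightness, let $u_1$ be uniform on $A$ and $u_2$ uniform on $B$. If agent 1 gets more than $1-1/a$, she holds all of $A$. Agent 2 then has at most one vertex, worth $1/b\le1-1/a$.

**The price of $L_5$ is 2.** Lemma 3 gives the upper bound. For tightness, let the two utilities be uniform on the two missing pairs. Disjoint connected sets containing these pairs would need six vertices, so some agent loses at least $1/2$.

**The price of any other $H$ is $(m-2)/(m-3)$.** For $m=4$, Lemma 3 gives the upper bound. For $m\ge5$, if an optimal allocation is disconnected, then one bundle is a missing pair. The other agent hands over the least valuable of her $m-2$ vertices. The result is connected, since $H\ne L_5$.

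For tightness, let $u_1$ be uniform on a missing pair and $u_2$ uniform on the rest. In a connected allocation, either agent 1 loses at least $1/2\ge 1/(m-2)$, or agent 2 loses at least $1/(m-2)$.

### A.2. Utilitarian welfare, two agents

The utilitarian price is defined with $\sum_i u_i(V_i)$ in place of the minimum. Put

$$f=u_1-u_2,\qquad P=\{v:f(v)>0\},\qquad p=f(P)\le1,\qquad M=\max_{X\text{ a side}}|f(X)|.$$

We may assume $p>0$. The allocation $(X,V\setminus X)$ has welfare $1+f(X)$, and $f(V)=0$. So the welfare ratio is $(1+p)/(1+M)$.

Consequently, for $0<\kappa\le1$, the price equals $2/(1+\kappa)$ provided that $M\ge\kappa p$ always holds and some instance has $p=1$ and $M\le\kappa$.

| Graph | $\kappa$ | Utilitarian price |
|---|---|---|
| Tree | $1/(m-1)$ | $2(m-1)/m$ |
| Cycle, $k=\lfloor m/2\rfloor$ | $1/k$ | $2k/(k+1)$ |
| $K_{a,b}$ with $a\ge3$ | $1-1/a-1/b$ | $2/(2-1/a-1/b)$ |
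| $K_{2,b}$ or $L_5$ | $1/2$ | $4/3$ |
| $H\ne L_5$ | $(m-3)/(m-2)$ | $(2m-4)/(2m-5)$ |

*Trees.* The components of $T-v$ are sides, so $|f(v)|\le M\deg v$. Summing over $v$ gives $2p\le2(m-1)M$. For tightness, let each agent value one class of the bipartition, with $v$ worth $\deg(v)/(m-1)$. Edges inside $X$ cancel in $f(X)$, and at most one edge leaves a side. So $M\le1/(m-1)$.

*Cycles.* The set $P$ is a disjoint union of at most $k$ arcs, each a side, so $M\ge p/k$. For tightness, let the agents alternately value $2k$ consecutive vertices at $1/k$. The nonzero values of $f$ alternate in sign on every arc, so $M\le 1/k$.

*Complete bipartite graphs.* Start from $(P,V\setminus P)$ and make the moves of A.1, now choosing vertices of least $|f|$. This costs at most $p/a+p/b$. When $a=2$, a single move costs at most $p/2$. If two moves are needed, then $A$ is $P$ or its complement, so some singleton in $A$ is a side with $|f|\ge p/2$.

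For tightness, use the instance of A.1 and consider a side $X\ne\emptyset,V$. If $X$ and its complement both meet both classes, then $|f(X)|\le1-1/a-1/b$. Otherwise one of them is a singleton, and $|f(X)|\le1/a$. Both bounds are at most $\kappa$.

*The graphs $H$.* If $P$ is a side, then $M=p$. Otherwise $P$ or its complement is a missing pair $Q$. Some singleton in $Q$ is a side with $|f|\ge p/2$, which settles $m=4$ and $L_5$. In the other cases, add to $Q$ the outside vertex of least $|f|$. This gives a side at cost at most $p/(m-2)$. The losses computed in A.1 show tightness.

### A.3. Utilitarian welfare, any number of agents

Giving everything to one agent shows that the price is at most $n$. For stars, paths and cycles it is at least $nc/(c+n-1)$, where $c=\lfloor m/n\rfloor$. In particular, it tends to $n$ as $m\to\infty$.

To see this, label $nc$ vertices $1,\dots,n,1,\dots,n,\dots$, taking them consecutively on a path or cycle. Let agent $i$ value each vertex labelled $i$ at $1/c$. The optimum is $n$.

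On a star, only the holder of the centre can receive more than one vertex. On a path or cycle, a connected bundle with $\ell$ labelled vertices contains at most $(\ell+n-1)/n$ with its holder's label. In either case at most $c+n-1$ vertices go to agents who value them, so the connected welfare is at most $(c+n-1)/c$. ∎
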